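\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\vth{\vartheta}
\newcommand\del{\partial}
\newcommand\cC{\mathcal{C}}
\newcommand\weakto{\rightharpoonup}
\newcommand\Ee{E^\eta}
\newcommand\He{H^\eta}
\newcommand\we{w_\eta}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket_\Gamma}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\pagestyle{myheadings}
\markboth{The interface law for critically thin wires}
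{The interface law for critically thin wires}
\thispagestyle{empty}

\begin{center}
  {\Large\bf A short proof of the interface law for\\[2mm]
    Maxwell's equations with critically thin wires}\\[5mm]
  Claude. Autonomous unpublished manuscript\\[6mm]
  \begin{minipage}{0.87\textwidth}
    {\bf Abstract:} Schweizer and Wiedemann have determined how a
    layer of exponentially thin parallel wires acts on time-harmonic
    electromagnetic fields: In the limit, the layer carries a surface
    current that solves a Helmholtz equation in the direction of the
    wires. We prove their theorem without cell problems. One explicit
    logarithmic cut-off function serves for perfect conductors, for
    high conductors and for every cross-section. The only estimates
    we import are the Poincar\'e and trace inequalities in the
    plane. The argument also shows that the current and its
    longitudinal derivative are square integrable.
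  \end{minipage}
\end{center}
\vskip6mm

\section{Introduction}

Let a box $\Omega\subset\R^3$ contain a row of parallel wires with
spacing $\eta>0$. We write $\Sigma_\eta$ for the union of the wires
and $\Omega_\eta\coloneqq\Omega\setminus\Sigma_\eta$ for the rest of
the box. At a frequency $\omega>0$ and for sources $f_e$ and $f_h$,
the electric field $\Ee$ and the magnetic field $\He$ solve
\begin{subequations}\label{eq:Maxwell}
  \begin{align}
    \curl\Ee &= i\omega\mu\He+f_h &&\text{in } U_\eta\,,\\
    \curl\He &= -i\omega\eps_\eta\Ee+f_e &&\text{in } U_\eta\,,\\
    \Ee\times\nu &= 0 &&\text{on } \del U_\eta\,,
  \end{align}
\end{subequations}
where
$\eps_\eta\coloneqq\eps_0+i\kappa\,\theta_\eta^{-1}\one{\Sigma_\eta}$.
The coefficients $\mu,\eps_0\neq0$ and $\kappa>0$ are constants, and
$\theta_\eta>0$ is small. System \eqref{eq:Maxwell} covers two models:
The wires are \emph{perfectly conducting} if $U_\eta=\Omega_\eta$ and
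\emph{highly conducting} if $U_\eta=\Omega$.

\subsection{The effective system}

The wires point in direction $e_1$ and accumulate at a flat interface
$\Gamma$. Their cross-sections are copies of a set of area $\beta$,
dilated by $\eta\delta_\eta$. The critical scaling is, for a fixed
$\alpha>0$,
\begin{equation}\label{eq:scaling}
  \delta_\eta=e^{-\alpha\pi/\eta}\,,\qquad
  \theta_\eta=\eta\delta_\eta^2\,.
\end{equation}
Schweizer and Wiedemann \cite[Theorem~1.1]{SW26} have shown that weak
limits $(E,H)$ of solutions satisfy Maxwell's equations with a surface
current on $\Gamma$. The current is described by a scalar $j$ with
\begin{equation}\label{eq:law}
  \jump{H_1}=0\,,\qquad \jump{H_2}=i\omega j\,,\qquad
  \left(\omega^2\mu\eps_0+\del_1^2+\lambda\right)j
  =-\frac{2\eps_0}{\alpha}\,E_1|_\Gamma\,,
\end{equation}
where
\begin{equation}\label{eq:lambda}
  \lambda\coloneqq0\ \text{ for perfect conductors}\,,\qquad
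  \lambda\coloneqq\frac{2i\eps_0}{\alpha\beta\kappa}\
  \text{ for high conductors}\,.
\end{equation}
At the ends of the wires, $j$ satisfies a Neumann condition. The
purpose of this note is a short and self-contained proof of this
result.

\smallskip
\paragraph{\em Discussion of the proof.}
The test-functions of \cite{SW26} are built from a harmonic function
in a perforated infinite strip, a Neumann problem inside the wire, and
a second, less singular pair of cell functions. Their analysis uses
Fourier expansions, the Hopf lemma, the Harnack inequality and
Schauder estimates. The relation $\jump{H_1}=0$ is taken from
\cite{SW25} for perfect conductors; for high conductors it comes from
an energy estimate and a limiting measure.

We need none of these steps. When a vector field is integrated along
the wires, the resulting first component is a function of two
variables whose \emph{full gradient} is controlled by the curl of the
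field. By the scale invariance of the planar Dirichlet integral, its
mean over a cross-section may be replaced by its mean over a
surrounding circle. Test-functions therefore need not be adapted to
the wire, and a radial logarithm that vanishes near the wire is
enough. The two models are treated together and differ only in the
value of one term.

\subsection{Further literature}

Averaged boundary conditions for wire grids go back to Kontorovich
\cite{K39}. Non-critical layers of perfect conductors are analyzed in
\cite{DH20,SW25}. For critical wires that fill a volume, Bouchitt\'e
and Felbacq \cite{BF06} proved the counterpart of \eqref{eq:law},
including the Neumann condition.

Our ingredients have the following origins. The logarithmic cut-off is
that of Cioranescu and Murat \cite{CM97}. The comparison of means on
two circles around a fiber is familiar from scalar problems, see
Bellieud and Bouchitt\'e \cite{BB98}. In the physics literature, the
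law for wire media is obtained formally by applying Faraday's law to a
rectangle with one side on a wire, see Maslovski and Silveirinha
\cite[Section~II]{MS09}; Lemma~\ref{lem:compare} can be read as a
rigorous version of that step, averaged over the angle.

Oscillating gradients are used in \cite[Appendix~B]{SW26} to exclude
transversal currents. In Lemma~\ref{lem:I1} we combine this idea with
the device of cutting off a potential instead of a field, which is
known from flows around small obstacles \cite{ILN06}. We also follow
\cite{SW26} in obtaining $\del_1^2j$ from the divergence equation, and
the two short calculations in Lemma~\ref{lem:I34} are those of
\cite[Lemmas~3.3 and~4.1]{SW26}. No result of these works is assumed
below.

\subsection{Geometry and notations}\label{sec:geometry}

We write points as $x=(x_1,x')$ with $x'=(x_2,x_3)$ and use
\[
  \Omega\coloneqq(0,1)^2\times(-1,1)\,,\qquad
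  \Gamma\coloneqq(0,1)^2\times\{0\}\,.
\]
Let $\cC$ be a compact subset of the closed unit disc with area
$\beta\coloneqq|\cC|>0$. For integers $0\le k<1/\eta$, let $z_k$ be the
center of the square $Q_k\coloneqq(k\eta,(k+1)\eta)\times(0,\eta)$.
The cross-sections and the wires are
\[
  S_k\coloneqq z_k+\eta\delta_\eta\,\cC\,,\qquad
  \Sigma_\eta\coloneqq
  \Big\{x\in\Omega\ \Big|\ x'\in\bigcup\nolimits_k S_k\Big\}\,.
\]
The number $1/\eta$ need not be an integer. We take $\eta<1$ so small
that $\delta_\eta<1/8$. The product $a\cdot b$ is bilinear,
$\|\cdot\|$ is the norm of $L^2(\Omega)$, and constants $C$ do not
depend on $\eta$.

\subsection{Weak form of the equations}

For an open set $U$, the space $H(\curl,U)$ consists of the fields in
$L^2(U,\C^3)$ with curl in $L^2(U,\C^3)$. Such a field $F$ belongs to
$H_0(\curl,U)$ if $\int_U F\cdot\curl\psi=\int_U\curl F\cdot\psi$ for
all $\psi\in H(\curl,U)$. We use the standard fact that
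$C_c^\infty(\Omega,\C^3)$ is dense in $H_0(\curl,\Omega)$, see
\cite[Chapter~3]{Monk}. The test-functions for the limit system are
the $C^2$-fields with vanishing tangential components on $\del\Omega$,
\[
  X\coloneqq H_0(\curl,\Omega)\cap C^2(\bar\Omega,\C^3)\,.
\]
A pair $\Ee,\He\in L^2(U_\eta,\C^3)$ is a weak solution of
\eqref{eq:Maxwell} if
\begin{subequations}\label{eq:weak}
  \begin{align}
    \label{eq:weak-E}
    \int_{U_\eta}\Ee\cdot\curl\psi
    &=\int_{U_\eta}(i\omega\mu\He+f_h)\cdot\psi
    &&\forall\,\psi\in H(\curl,U_\eta)\,,\\
    \label{eq:weak-H}
    \int_{U_\eta}\He\cdot\curl\phi
    &=\int_{U_\eta}(-i\omega\eps_\eta\Ee+f_e)\cdot\phi
    &&\forall\,\phi\in H_0(\curl,U_\eta)\,.
  \end{align}
\end{subequations}
For perfect conductors we set $\Ee=\He=0$ in $\Sigma_\eta$. Two
consequences of \eqref{eq:weak} are then common to both models. First,
\eqref{eq:weak-E} with $\psi\in H(\curl,\Omega)$ gives
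\begin{equation}\label{eq:Faraday}
  \Ee\in H_0(\curl,\Omega)\,,\qquad
  \curl\Ee=i\omega\mu\He+\one{U_\eta}f_h\,.
\end{equation}
Second, let $\phi\in H_0(\curl,\Omega)$ vanish in a neighborhood of
$\overline{\Sigma_\eta}$. Multiplying its approximations in
$C_c^\infty(\Omega,\C^3)$ by a fixed cut-off function, we see that
$\phi\in H_0(\curl,\Omega_\eta)$. For such $\phi$, \eqref{eq:weak-H}
gives
\begin{equation}\label{eq:Ampere}
  \int_\Omega\He\cdot\curl\phi=\int_\Omega G^\eta\cdot\phi\,,
  \qquad\text{where } G^\eta\coloneqq-i\omega\eps_0\Ee+f_e\,.
\end{equation}

\subsection{Main result}

\begin{theorem}[The interface law in critical scaling]\label{thm:main}
  Consider the geometry of Section~\ref{sec:geometry}, the scaling
  \eqref{eq:scaling} and $f_e,f_h\in L^2(\Omega,\C^3)$. Along a
  sequence $\eta\to0$, let $(\Ee,\He)$ be weak solutions for one of
  the two models, with $\Ee\weakto E$ and $\He\weakto H$ in
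  $L^2(\Omega,\C^3)$. Then
  \begin{equation}\label{eq:limit-E}
    \int_\Omega E\cdot\curl\psi=\int_\Omega(i\omega\mu H+f_h)\cdot\psi
    \qquad\forall\,\psi\in H(\curl,\Omega)\,,
  \end{equation}
  and there is $j\in L^2(\Gamma)$ with $\del_1j\in L^2(\Gamma)$ such
  that
  \begin{equation}\label{eq:limit-H}
    \int_\Omega H\cdot\curl\phi
    =\int_\Omega(-i\omega\eps_0E+f_e)\cdot\phi
    -i\omega\int_\Gamma j\,\phi_1\qquad\forall\,\phi\in X\,.
  \end{equation}
  The relations \eqref{eq:law}--\eqref{eq:lambda} hold, with a Neumann
  condition for $j$ at $x_1\in\{0,1\}$: For every $\vth$ with
  $\vth e_1\in X$,
  \begin{equation}\label{eq:weak-law}
    \int_\Gamma\left\{(\omega^2\mu\eps_0+\lambda)\,j\,\vth
      -\del_1j\,\del_1\vth\right\}
    =-\frac{2\eps_0}{\alpha}\,\langle E_1|_\Gamma,\vth\rangle\,.
  \end{equation}
\end{theorem}

The condition $\vth e_1\in X$ means that $\vth\in C^2(\bar\Omega)$
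vanishes on the four faces of $\Omega$ that are parallel to $e_1$.
Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{SW26}. There, $\cC$
is simply connected with a $C^{2,\gamma}$-boundary, the sources are
supported away from $\Gamma$ with $\operatorname{div}f_e\in L^2$, the
current is obtained as a distribution, and $\del_1\vth=0$ is required
at $x_1\in\{0,1\}$.

\begin{remark}[Traces]\label{rem:traces}
  Jumps and traces have the same meaning as in
  \cite[Remark~1.2]{SW26}. The jumps are defined, for $\phi\in X$ with
  $\phi_3=0$, by
  \begin{equation}\label{eq:jumps}
    \langle\jump{H_2},\phi_1\rangle-\langle\jump{H_1},\phi_2\rangle
    =\int_{\Omega\setminus\Gamma}
    \{\curl H\cdot\phi-H\cdot\curl\phi\}\,.
  \end{equation}
  The trace of $E_1$ is
  $\langle E_1|_\Gamma,\vth\rangle\coloneqq\tau(\vth E)$, where
  \[
    \tau(F)\coloneqq-\frac12\int_\Omega\sign(x_3)\,e_2\cdot\curl F\,.
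  \]
  The functional $\tau$ is continuous on $H_0(\curl,\Omega)$, and
  $\tau(F)=\int_\Gamma F_1$ for $F\in C_c^\infty(\Omega,\C^3)$.
\end{remark}

\begin{proof}[First steps of the proof]
  Weakly convergent sequences are bounded, and $|\Sigma_\eta|\to0$.
  Hence \eqref{eq:Faraday} shows that $\Ee\weakto E$ in
  $H_0(\curl,\Omega)$ and $\curl E=i\omega\mu H+f_h$. This is
  \eqref{eq:limit-E}.

  Equation \eqref{eq:limit-H} implies $\curl H=-i\omega\eps_0E+f_e$ in
  $\Omega\setminus\Gamma$, and then, by \eqref{eq:jumps}, the two jump
  relations in \eqref{eq:law}. The third relation is
  \eqref{eq:weak-law} for $\vth\in C_c^\infty(\Omega)$. We are left
  with finding $j$ and proving \eqref{eq:limit-H} and
  \eqref{eq:weak-law}, which is done in Section~\ref{sec:limit}.
\end{proof}

\section{A cut-off function for wires}

Let $b_k\subset B_k\subset Q_k$ be the discs with center $z_k$ and
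radii $r\coloneqq2\eta\delta_\eta$ and $R\coloneqq\eta/4$. The set
$S_k$ is compactly contained in $b_k$. By \eqref{eq:scaling},
\[
  \alpha_\eta\coloneqq\frac\eta\pi\log\frac Rr
  =\alpha-\frac\eta\pi\log8\ \to\ \alpha\,.
\]

\begin{definition}[Logarithmic cut-off]
  With $\rho(x)\coloneqq\min_k|x'-z_k|$, we set
  \[
    \we\coloneqq0\ \text{ for }\rho\le r\,,\qquad
    \we\coloneqq\frac{\log(\rho/r)}{\log(R/r)}\
    \text{ for }r<\rho<R\,,\qquad
    \we\coloneqq1\ \text{ for }\rho\ge R\,.
  \]
\end{definition}

The function $\we$ is Lipschitz continuous, does not depend on $x_1$,
and vanishes in a neighborhood of $\overline{\Sigma_\eta}$. Its
gradient is radial, with length $\eta/(\pi\alpha_\eta\rho)$, on the
annuli $B_k\setminus b_k$ and is zero elsewhere.

\begin{lemma}[Concentration on $\Gamma$]\label{lem:w}
  We have $\we\to1$ and $\nabla\we\weakto0$ in $L^2(\Omega)$, and
  \begin{equation}\label{eq:concentration}
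    \limsup_{\eta\to0}\|g\,\nabla\we\|^2
    \le\frac2\alpha\int_\Gamma|g|^2\qquad\forall\,g\in C(\bar\Omega)\,.
  \end{equation}
\end{lemma}

\begin{proof}
  Polar coordinates give
  $\int_{Q_k}|\nabla\we|^2\,dx'=2\eta/\alpha_\eta$. Since $g$ is
  uniformly continuous,
  \[
    \|g\,\nabla\we\|^2\le\frac2{\alpha_\eta}\sum_k\eta
    \int_0^1|g(x_1,k\eta,0)|^2\,dx_1+o(1)\,.
  \]
  This is a Riemann sum, and \eqref{eq:concentration} follows. In
  particular, $\nabla\we$ is bounded in $L^2(\Omega)$. The two
  convergences follow because $0\le\we\le1$ and $\we=1$ outside the
  layer $\{0<x_3<\eta\}$.
\end{proof}

The next estimate is the core of the proof. It holds for arbitrary
fields and does not involve Maxwell's equations.

\begin{lemma}[Means on the wires and on $\Gamma$]\label{lem:compare}
  Every $F\in H_0(\curl,\Omega)$ satisfies
  \begin{equation}\label{eq:compare}
    \left|\frac{\alpha_\eta}2\int_\Omega\curl F\cdot(\nabla\we\times e_1)
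      +\frac1{\beta\theta_\eta}\int_{\Sigma_\eta}F_1-\tau(F)\right|
    \le C\sqrt\eta\,\|\curl F\|\,.
  \end{equation}
\end{lemma}

\begin{proof}
  By density we may take $F\in C_c^\infty(\Omega,\C^3)$, extended by
  zero to $\R^3$. Let $u(x')\coloneqq\int_0^1F_1(x_1,x')\,dx_1$.
  Integrating $e_1\times\curl F=\nabla F_1-\del_1F$ in $x_1$, we get
  \begin{equation}\label{eq:grad-u}
    (0,\del_2u,\del_3u)=\int_0^1e_1\times\curl F\,dx_1\,,
    \qquad\text{hence}\quad
    \|\nabla u\|_{L^2(\R^2)}\le\|\curl F\|\,.
  \end{equation}
  We write $M(A)$ for the mean of $u$ over a curve or a planar set
  $A$, and $\gamma_k$ for the lower edge of $Q_k$. By
  \eqref{eq:grad-u} and polar coordinates, the first term in
  \eqref{eq:compare} is
  \[
    \frac{\alpha_\eta}2\sum_k\int_{B_k\setminus b_k}
    \nabla u\cdot\nabla\we\,dx'
    =\eta\sum_k\big(M(\del B_k)-M(\del b_k)\big)\,.
  \]
  The second term is $\eta\sum_kM(S_k)$, since
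  $|S_k|=\eta\beta\theta_\eta$. Finally,
  $\tau(F)=\eta\sum_kM(\gamma_k)$. We claim that
  \begin{equation}\label{eq:Poincare}
    |M(\del B_k)-M(\gamma_k)|\le C\|\nabla u\|_{L^2(Q_k)}\,,\qquad
    |M(S_k)-M(\del b_k)|\le C\|\nabla u\|_{L^2(b_k)}\,.
  \end{equation}
  To see this, rescale $Q_k$ to the unit square and $b_k$ to the disc
  of radius $2$. The four sets then no longer depend on $\eta$ or
  $k$. By the trace theorem, each difference of means is a bounded
  functional on $H^1$. It vanishes on constants, so by the Poincar\'e
  inequality it is bounded by the $L^2$-norm of the gradient. In two
  dimensions this norm is unchanged by rescaling, which proves
  \eqref{eq:Poincare}.

  The left-hand side of \eqref{eq:compare} is thus at most
  $C\eta\sum_k\|\nabla u\|_{L^2(Q_k)}$. The sum has at most $2/\eta$
  terms, and we conclude with the Cauchy--Schwarz inequality and
  \eqref{eq:grad-u}.
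\end{proof}

\section{The limit problem for perfect and high conductors}
\label{sec:limit}

We fix $\vth$ with $\vth e_1\in X$ and apply Lemma~\ref{lem:compare}
to $F=\vth\Ee$. These fields converge weakly to $\vth E$ in
$H_0(\curl,\Omega)$. Hence the right-hand side of \eqref{eq:compare}
tends to zero, and $\tau(\vth\Ee)\to\langle E_1|_\Gamma,\vth\rangle$.
By \eqref{eq:Faraday} and the Lagrange identity for
$(\nabla\vth\times\Ee)\cdot(\nabla\we\times e_1)$,
\begin{align*}
  \curl(\vth\Ee)\cdot(\nabla\we\times e_1)
  &=\vth\,(i\omega\mu\He+f_h)\cdot(\nabla\we\times e_1)\\
  &\quad-\del_1\vth\,\Ee\cdot\nabla\we+\Ee_1\,\nabla\vth\cdot\nabla\we\,.
\end{align*}
The integral containing $f_h$ tends to zero because
$\nabla\we\weakto0$. We obtain
\begin{equation}\label{eq:balance}
  \frac{\alpha_\eta}2\left(i\omega\mu\,I_1^\eta-I_2^\eta+I_3^\eta\right)
  +I_4^\eta\ \to\ \langle E_1|_\Gamma,\vth\rangle\,,
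\end{equation}
where
\begin{align*}
  I_1^\eta&\coloneqq\int_\Omega\vth\,\He\cdot(\nabla\we\times e_1)\,,
  &I_2^\eta&\coloneqq\int_\Omega\del_1\vth\,\Ee\cdot\nabla\we\,,\\
  I_3^\eta&\coloneqq\int_\Omega\Ee_1\,\nabla\vth\cdot\nabla\we\,,
  &I_4^\eta&\coloneqq\frac1{\beta\theta_\eta}
             \int_{\Sigma_\eta}\vth\,\Ee_1\,.
\end{align*}
The integral $I_1^\eta$ averages the circulation of $\He$ around the
wires, and so measures their current. The integral $I_2^\eta$ averages
the flux of $\Ee$ out of the wires, and so measures their charge. Both
limits follow from \eqref{eq:Ampere}. We write
$G\coloneqq-i\omega\eps_0E+f_e$ for the weak limit of $G^\eta$.

\begin{lemma}[The current and the limit of $I_1^\eta$]\label{lem:I1}
  There is $j\in L^2(\Gamma)$ such that \eqref{eq:limit-H} holds.
  Moreover, $I_1^\eta\to i\omega\int_\Gamma j\,\vth$.
\end{lemma}

\begin{proof}
  Let $\phi\in X$ and $t_k\coloneqq\min\{(k+1)\eta,1\}$. For
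  $x\in\bar\Omega$ with $x'\in Q_k$, we define an approximate
  potential of the transversal part of $\phi$ by
  \[
    p_\eta(x)\coloneqq(x_2-t_k)\,\phi_2(x)+x_3\,\phi_3(x)\,,
    \quad\text{so that}\quad
    |p_\eta|+|\phi-\nabla p_\eta-\phi_1e_1|\le C\eta\,.
  \]
  Our test-function and its curl are
  \[
    \phi^\eta\coloneqq\we\,\phi+p_\eta\nabla\we\,,\qquad
    \curl\phi^\eta=\we\curl\phi+\nabla\we\times(\phi-\nabla p_\eta)\,.
  \]

  We check that $\phi^\eta$ is admissible in \eqref{eq:Ampere}. It
  vanishes near $\overline{\Sigma_\eta}$, and
  $\we\phi\in H_0(\curl,\Omega)$. The set $\{x'\in Q_k\}$ meets
  $\del\Omega$ only in the faces $x_1\in\{0,1\}$, where
  $\phi_2=\phi_3=0$, and possibly in the face $x_2=1$, where $x_2=t_k$
  and $\phi_3=0$. Thus $p_\eta$ vanishes there. We can cut off
  $p_\eta$ smoothly between $B_k$ and $\del Q_k$ without changing
  $p_\eta\nabla\we$. This field is then the product of a curl-free
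  field with a $C^2$-function that vanishes on $\del\Omega$, so it
  belongs to $H_0(\curl,\Omega)$.

  Since $\we\to1$ and $\nabla\we$ is bounded in $L^2(\Omega)$, we have
  \[
    \phi^\eta\to\phi\,,\qquad
    \curl\phi^\eta-\phi_1\,\nabla\we\times e_1\to\curl\phi
    \qquad\text{strongly in }L^2(\Omega,\C^3)\,.
  \]
  Therefore \eqref{eq:Ampere} yields
  \begin{equation}\label{eq:current}
    \int_\Omega\phi_1\,\He\cdot(\nabla\we\times e_1)\ \to\
    \ell(\phi)\coloneqq\int_\Omega\{G\cdot\phi-H\cdot\curl\phi\}\,.
  \end{equation}
  Applying \eqref{eq:concentration} to the left-hand side, we find
  $|\ell(\phi)|\le C\|\phi_1\|_{L^2(\Gamma)}$ with $C$ independent of
  $\phi$. The Riesz theorem provides $j\in L^2(\Gamma)$ with
  $\ell(\phi)=i\omega\int_\Gamma j\,\phi_1$ for all $\phi\in X$, which
  is \eqref{eq:limit-H}. The choice $\phi=\vth e_1$ in
  \eqref{eq:current} gives the limit of $I_1^\eta$.
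\end{proof}

\begin{lemma}[The charge and the limit of $I_2^\eta$]\label{lem:I2}
  We have $\del_1j\in L^2(\Gamma)$ and
  $I_2^\eta\to-\eps_0^{-1}\int_\Gamma\del_1j\,\del_1\vth$.
\end{lemma}

\begin{proof}
  For $g\in C_c^\infty(\Omega)$, we use $\nabla(\we g)$ in
  \eqref{eq:Ampere} and $\nabla g$ in \eqref{eq:limit-H}:
  \[
    \int_\Omega g\,G^\eta\cdot\nabla\we
    =-\int_\Omega\we\,G^\eta\cdot\nabla g\ \to\
    -\int_\Omega G\cdot\nabla g=-i\omega\int_\Gamma j\,\del_1g\,.
  \]
  The contribution of $f_e$ on the left tends to zero because
  $\nabla\we\weakto0$. Hence
  \begin{equation}\label{eq:charge}
    \eps_0\int_\Omega g\,\Ee\cdot\nabla\we\ \to\ \int_\Gamma j\,\del_1g\,.
  \end{equation}
  By \eqref{eq:concentration}, the modulus of the left-hand side has
  upper limit at most $C\|g\|_{L^2(\Gamma)}$, and this is true for
  every $g\in C(\bar\Omega)$. It follows, first, that
  $\del_1j\in L^2(\Gamma)$, so that the limit in \eqref{eq:charge} is
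  $-\int_\Gamma g\,\del_1j$. Second, the convergence to
  $-\int_\Gamma g\,\del_1j$ extends to all $g\in C(\bar\Omega)$, since
  restrictions of $C_c^\infty(\Omega)$-functions are dense in
  $L^2(\Gamma)$. We take $g=\del_1\vth$.
\end{proof}

\begin{lemma}[The limits of $I_3^\eta$ and $I_4^\eta$]\label{lem:I34}
  We have $I_3^\eta\to0$ and
  $I_4^\eta\to-\frac{\alpha\lambda}{2\eps_0}\int_\Gamma j\,\vth$.
\end{lemma}

\begin{proof}
  Let $a\coloneqq e_1\times\nabla\vth$. Since $\del_1\we=0$, we have
  $\nabla\we\times a=(\nabla\vth\cdot\nabla\we)\,e_1$. Green's formula
  for $\Ee\in H_0(\curl,\Omega)$ and $(\we-1)a$ gives
  \[
    I_3^\eta=\int_\Omega\Ee\cdot(\nabla\we\times a)
    =\int_\Omega(\we-1)\,\{\curl\Ee\cdot a-\Ee\cdot\curl a\}\ \to\ 0\,.
  \]
  For perfect conductors, $I_4^\eta=0$ and $\lambda=0$. For high
  conductors, we use $\vth e_1$ in \eqref{eq:weak-H} and in
  \eqref{eq:limit-H}:
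  \[
    \omega\kappa\beta\,I_4^\eta
    =\int_\Omega\{\He\cdot\curl(\vth e_1)-G^\eta\cdot\vth e_1\}
    \ \to\ -i\omega\int_\Gamma j\,\vth\,.
  \]
  This is the assertion, since
  $\alpha\lambda/(2\eps_0)=i/(\beta\kappa)$.
\end{proof}

With the four limits of Lemmas~\ref{lem:I1}--\ref{lem:I34}, relation
\eqref{eq:balance} becomes
\[
  \frac\alpha2\left(-\omega^2\mu\int_\Gamma j\,\vth
    +\frac1{\eps_0}\int_\Gamma\del_1j\,\del_1\vth\right)
  -\frac{\alpha\lambda}{2\eps_0}\int_\Gamma j\,\vth
  =\langle E_1|_\Gamma,\vth\rangle\,.
\]
Multiplication by $-2\eps_0/\alpha$ gives \eqref{eq:weak-law}, and
Theorem~\ref{thm:main} is proved.\qed

\end{document}
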